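\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[height=8.2in,width=6in,letterpaper]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corr}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vx}{\bm{x}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Dc}{\mathcal{D}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ini}{in}

\begin{document}
\title{On Muirhead certificates for normalized Jack polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We disprove the Muirhead semiring conjecture of Chen, Khare and Sahi for Jack polynomials. It asserts that the majorization inequalities between \emph{normalized Jack polynomials} can be obtained from Muirhead's inequalities by addition and multiplication. We give counterexamples in every number $n\ge 4$ of variables. We also prove that the assertion becomes true, for every $n$ and every positive Jack parameter, once a denominator is allowed.
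\end{abstract}

We disprove a conjecture of Chen, Khare and Sahi~\cite{cks} on differences of normalized Jack polynomials, and we prove a corrected form of it.

Let $\vx=(x_1,\ldots,x_n)$ with $n\ge2$. All partitions have at most $n$ parts. We write $\mu\prec\lambda$, and say that $\lambda$ \emph{majorizes} $\mu$, if $|\mu|=|\lambda|$ and $\mu_1+\cdots+\mu_k\le\lambda_1+\cdots+\lambda_k$ for all $k$. Let $m_\lambda$ be the monomial symmetric polynomial. For $\tau>0$, the \emph{Jack polynomial} $P_\lambda=m_\lambda+\sum_{\kappa\prec\lambda,\,\kappa\ne\lambda}c_\kappa m_\kappa$ is determined by
\begin{equation}\label{eq:eig}
\Bigl(\sum_i x_i^2\partial_i^2+2\tau\sum_{i\ne j}\frac{x_i^2}{x_i-x_j}\partial_i\Bigr)P_\lambda=E_\lambda P_\lambda,
\qquad E_\lambda=\sum_i\lambda_i\bigl(\lambda_i-1+2\tau(n-i)\bigr);
\end{equation}
see \cite{stanley} and \cite[VI.10]{mac}, where the parameter is $\alpha=1/\tau$. The value $\tau=1$ gives the Schur polynomials, and $P_\lambda\to m_\lambda$ as $\tau\to0$. We normalize both families at the point $1^n=(1,\ldots,1)$:
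\begin{equation*}
M_\lambda(\vx):=\frac{m_\lambda(\vx)}{m_\lambda(1^n)},\qquad
\Omega_\lambda(\vx):=\frac{P_\lambda(\vx)}{P_\lambda(1^n)}.
\end{equation*}

Muirhead's inequality~\cite{muirhead} states that $M_\lambda\ge M_\mu$ for $\vx\ge0$ whenever $\mu\prec\lambda$. Its analogue for Schur polynomials was conjectured by Cuttler, Greene and Skandera~\cite{cgs} and proved by Sra~\cite{sra}. McSwiggen and Sahi~\cite{ms} recently proved, for all $\tau>0$, that
\begin{equation}\label{eq:ms}
\Omega_\lambda(\vx)\ge\Omega_\mu(\vx)\qquad\text{for }\mu\prec\lambda\text{ and }\vx\ge0.
\end{equation}

Chen, Khare and Sahi had proposed a stronger, algebraic statement. Call $M_\kappa-M_\nu$ a \emph{Muirhead difference} if $\nu\prec\kappa$ and $\nu\neq\kappa$. The \emph{Muirhead cone} $\Cc_n$ consists of the nonnegative real combinations of Muirhead differences. The \emph{Muirhead semiring} $\Sc_n\supset\Cc_n$ consists of the nonnegative real combinations of finite products whose factors are Muirhead differences or polynomials $M_\kappa$.

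\begin{conj}[\cite{cks}]\label{conj}
If $\mu\prec\lambda$, then $\Omega_\lambda-\Omega_\mu\in\Sc_n$ for every $\tau>0$.
\end{conj}

\noindent In \cite{cks} the coefficients are also required to be rational functions of $\tau$; we refute the weaker form stated here. That paper proves the conjecture in several cases, including $n=2$.

\begin{theorem}\label{thm:false}
Let $0<\tau<\tau_0$, where $\tau_0=0.0945\ldots$ is the positive root of $50\tau^2+27\tau-3$. Then
\begin{equation*}
\Omega_{(4,2,0,0)}-\Omega_{(3,3,0,0)}\notin\Sc_4 .
\end{equation*}
Moreover, for every $n\ge4$ there are partitions $\mu\prec\lambda$ with $\Omega_\lambda-\Omega_\mu\notin\Sc_n$.
\end{theorem}

The obstruction disappears if we allow a denominator, and then the cone already suffices.

\begin{theorem}\label{thm:denom}
Let $\tau>0$ and $\mu\prec\lambda$. Then there is a nonzero symmetric polynomial $g$ with nonnegative coefficients such that $g\cdot(\Omega_\lambda-\Omega_\mu)\in\Cc_n$.
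\end{theorem}

We prove Theorem~\ref{thm:false} by exhibiting a separating linear functional that involves only four coefficients. Theorem~\ref{thm:denom} follows from a general P\'olya-type theorem for the Muirhead cone. We verify its hypotheses by the convexity and symmetry argument of \cite{sra,ms}. We do not decide whether Conjecture~\ref{conj} holds for $n=3$, or for a given $\tau\ge\tau_0$ such as $\tau=1$.

\section{The Muirhead cone and initial forms}

Let $\Sym$ denote the average over all permutations of the variables, and put
\begin{equation*}
\Dc(G):=\Sym\bigl[(x_1-x_2)^2G\bigr],\qquad h_a(x,y):=x^a+x^{a-1}y+\cdots+y^a .
\end{equation*}
Note that $\Dc(gG)=g\,\Dc(G)$ for symmetric $g$. Call a polynomial \emph{admissible} if it is a nonnegative combination of the polynomials
\begin{equation}\label{eq:adm}
(x_1x_2)^b\,h_a(x_1,x_2)\,x_3^{\gamma_3}\cdots x_n^{\gamma_n},\qquad a,b,\gamma_i\ge0 .
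\end{equation}
Products of admissible polynomials are admissible, since $h_ah_{a'}=\sum_{k=0}^{\min(a,a')}(x_1x_2)^kh_{a+a'-2k}$. The following description restates the classical proof of Muirhead's inequality \cite[Ch.~II]{hlp}.

\begin{prop}\label{prop:cone}
We have $\Cc_n=\{\Dc(G): G\text{ admissible}\}$. In particular, $\Cc_n$ is stable under multiplication by elementary symmetric polynomials.
\end{prop}
\begin{proof}
Since $(x_1-x_2)h_a=x_1^{a+1}-x_2^{a+1}$, the operator $\Dc$ sends \eqref{eq:adm} to
\[
2\bigl(M_{(a+b+2,\,b,\,\gamma)}-M_{(a+b+1,\,b+1,\,\gamma)}\bigr),
\]
where the indices are to be sorted. Up to the factor $2$, these are exactly the Muirhead differences obtained by moving one box, and every Muirhead difference is a sum of those. Elementary symmetric polynomials are admissible, which gives the last claim.
\end{proof}

For $w\in\R^n$, give the monomial $\vx^\gamma$ the weight $\langle w,\gamma\rangle$. The \emph{initial form} $\ini_wf$ of a nonzero polynomial $f$ is the sum of its terms of largest weight. Initial forms are multiplicative. If $f\ge0$ on the positive orthant, then so is $\ini_wf$.

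Suppose that $w_1\ge\cdots\ge w_n$, and divide $\{1,\ldots,n\}$ into the blocks $B$ on which $w$ is constant. Write $\lambda_B$ and $\vx_B$ for the corresponding subsequences. The largest weight in $P_\lambda$ is $\langle w,\lambda\rangle$, and the tableau formula for Jack polynomials gives $\ini_wP_\lambda=\prod_BP_{\lambda_B}(\vx_B)$. We also need the evaluation formula
\begin{equation}\label{eq:eval}
P_\lambda(1^n)=\prod_{i<j}\frac{\Gamma(u_{ij}+\tau)}{\Gamma(u_{ij})}\,
\frac{\Gamma(\tau(j-i))}{\Gamma(\tau(j-i+1))},\qquad u_{ij}=\lambda_i-\lambda_j+\tau(j-i);
\end{equation}
see \cite[VI.10]{mac} for both formulas. Together they yield
\begin{equation}\label{eq:init}
\ini_w\Omega_\lambda=a_\lambda\prod_B\Omega_{\lambda_B}(\vx_B),\qquad
a_\lambda=C\prod_{\substack{i<j\\ \text{in different blocks}}}\frac{\Gamma(u_{ij})}{\Gamma(u_{ij}+\tau)},
\end{equation}
where $C>0$ does not depend on $\lambda$.

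\section{A separating functional for the Muirhead semiring}

Take $n=4$, and abbreviate $(4,2,0,0)$ to $42$, and so on. Define a linear functional $\Phi$ on symmetric forms of degree six by
\begin{equation}\label{eq:phi}
\Phi(M_{42})=\Phi(M_{33})=13,\qquad \Phi(M_{411})=\Phi(M_{321})=4,\qquad \Phi(M_\kappa)=0\ \text{otherwise}.
\end{equation}

\begin{prop}\label{prop:value}
For all $\tau>0$,
\begin{equation*}
\Phi(\Omega_{42}-\Omega_{33})=
\frac{2\tau(1+\tau)^2\,(50\tau^2+27\tau-3)}{(1+2\tau)(1+3\tau)(1+4\tau)(2+3\tau)(3+4\tau)} .
\end{equation*}
In particular, this number is negative for $0<\tau<\tau_0$.
\end{prop}
\begin{proof}
Comparing coefficients in \eqref{eq:eig} gives the standard recursion
\[
(E_\lambda-E_\kappa)\,c_\kappa=2\tau\sum_{i<j}\sum_{r=1}^{\kappa_j}(\kappa_i-\kappa_j+2r)\,c_{\kappa+re_i-re_j},
\]
where $e_i$ are the standard basis vectors, indices are sorted, and $c_\lambda=1$. For $\lambda=42$ it reads
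\[
(2+2\tau)c_{33}=(2+2\tau)c_{411}=4\tau,\qquad (6+4\tau)c_{321}=2\tau(4+3c_{33}+3c_{411}),
\]
and for $\lambda=33$ it reads $(4+2\tau)c_{321}=6\tau$. Hence, up to terms annihilated by $\Phi$,
\begin{align*}
P_{42}&=m_{42}+\frac{2\tau}{1+\tau}(m_{33}+m_{411})+\frac{4\tau(1+4\tau)}{(1+\tau)(3+2\tau)}\,m_{321}+\cdots,\\
P_{33}&=m_{33}+\frac{3\tau}{2+\tau}\,m_{321}+\cdots .
\end{align*}
The polynomials $m_{42},m_{33},m_{411},m_{321}$ have $12,6,12,24$ terms, so $\Phi$ takes the values $156,78,48,96$ on them. Therefore
\[
\Phi(P_{42})=\frac{12(39+160\tau+196\tau^2)}{(1+\tau)(3+2\tau)},\qquad
\Phi(P_{33})=\frac{6(26+61\tau)}{2+\tau}.
\]
By \eqref{eq:eval},
\begin{align*}
P_{42}(1^4)&=\frac{12(1+2\tau)(1+3\tau)(1+4\tau)(3+4\tau)}{(1+\tau)^3(3+2\tau)},\\
P_{33}(1^4)&=\frac{6(1+3\tau)(1+4\tau)(2+3\tau)}{(1+\tau)^2(2+\tau)} .
\end{align*}
Dividing, we obtain
\[
\Phi(\Omega_{42}-\Omega_{33})=\frac{(1+\tau)^2}{(1+3\tau)(1+4\tau)}
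\left[\frac{39+160\tau+196\tau^2}{(1+2\tau)(3+4\tau)}-\frac{26+61\tau}{2+3\tau}\right].
\]
Over a common denominator, the bracket has numerator $100\tau^3+54\tau^2-6\tau$.
\end{proof}

The \emph{width} of a symmetric polynomial is its degree in $x_1$. The form $\Omega_{42}-\Omega_{33}$ has width four. The first assertion of Theorem~\ref{thm:false} therefore follows from Proposition~\ref{prop:value} and the next result.

\begin{theorem}\label{thm:key}
If $f\in\Sc_4$ is a form of degree six and width at most four, then $\Phi(f)\ge0$.
\end{theorem}
\begin{proof}
The generators of $\Sc_4$ are homogeneous, so $f$ is a positive combination of products of degree six. Both $M_\kappa$ and $M_\kappa-M_\nu$ have lexicographically leading monomial $\vx^\kappa$, with a positive coefficient. Hence the largest leading monomial in a positive combination of products cannot cancel, and each product that occurs has width at most four. We may thus assume that $f$ is a single product of nonconstant generators.

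If no factor is a Muirhead difference, then $f$ has nonnegative coefficients and $\Phi(f)\ge0$. Otherwise, note that widths add under multiplication and that every Muirhead difference has width at least two. This leaves two cases.

\emph{Case 1: one factor is a Muirhead difference, and all others have width one.} The generators of width one are positive multiples of elementary symmetric polynomials. Hence $f\in\Cc_4$ by Proposition~\ref{prop:cone}. By the leading monomial argument, $f$ is a positive combination of differences $M_\kappa-M_\nu$ with $|\kappa|=6$ and $\kappa_1\le4$. The partitions that can occur are ordered as follows, with incomparable ones in braces:
\[
42\ \succ\ \{33,\ 411\}\ \succ\ 321\ \succ\ \{3111,\ 222\}\ \succ\ 2211 .
\]
The values \eqref{eq:phi} do not increase from left to right, so $\Phi(f)\ge0$.

\emph{Case 2: $f$ is a product of two generators of width two.} Their degrees are $2$ and $4$, or $3$ and $3$. The relevant partitions form the chains
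\[
2\succ11,\qquad 21\succ111,\qquad 22\succ211\succ1111 .
\]
The product $M_\kappa M_\nu$ is the average of $M_{\kappa+\sigma\nu}$ over $\sigma\in S_4$. This gives
\begin{align*}
M_2M_{22}&=\tfrac12(M_{42}+M_{222}), &
M_{11}M_{22}&=\tfrac16(M_{33}+4M_{321}+M_{2211}),\\
M_2M_{211}&=\tfrac14(M_{411}+2M_{321}+M_{2211}), &
M_{11}M_{211}&=\tfrac16(2M_{321}+M_{3111}+M_{222}+2M_{2211}),\\
M_2M_{1111}&=M_{3111}, &
M_{11}M_{1111}&=M_{2211},\\
M_{21}M_{111}&=\tfrac14(2M_{321}+M_{3111}+M_{2211}), &
M_{111}^2&=\tfrac14(M_{222}+3M_{2211}),
\end{align*}
and $M_{21}^2=\tfrac1{12}(M_{42}+M_{33}+2M_{411}+4M_{321}+2M_{222}+2M_{2211})$. The numbers $6\,\Phi(M_\kappa M_\nu)$ are therefore
\[
\begin{array}{c|ccc}
 &22&211&1111\\\hline
2&39&18&0\\
11&29&8&0
\end{array}
\qquad\qquad
\begin{array}{c|cc}
 &21&111\\\hline
21&25&12\\
111&12&0
\end{array}
\]
Both arrays are nonincreasing along rows and columns. So $\Phi(f)\ge0$ if exactly one factor is a difference. If both are, then by telescoping it suffices to check the mixed differences of adjacent entries:
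\[
39-18-29+8=0,\qquad 18-0-8+0=10,\qquad 25-12-12+0=1 .
\]
All three are nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:false} for $n>4$]
Let $w=(1^{n-4},0^4)$. For a nonzero polynomial $f$, let $Tf$ be the polynomial in the last four variables obtained from $\ini_wf$ by setting the other variables to $1$. We claim that $Tf\in\Sc_4$ for every nonzero $f\in\Sc_n$.

We have $TM_\kappa=b_\kappa M_{\bar\kappa}$, where $b_\kappa>0$ and $\bar\kappa$ consists of the last four entries of $\kappa$. Consider a Muirhead difference $M_\kappa-M_\nu$. If $\langle w,\kappa\rangle>\langle w,\nu\rangle$, its image is $b_\kappa M_{\bar\kappa}$. Otherwise the two weights are equal, so $\bar\nu\prec\bar\kappa$, and the image is
\[
b_\nu(M_{\bar\kappa}-M_{\bar\nu})+(b_\kappa-b_\nu)M_{\bar\kappa}.
\]
By Muirhead's inequality this is nonnegative at $1^4$, so $b_\kappa\ge b_\nu$. Thus $T$ maps generators, and hence products of generators, into $\Sc_4$. The initial forms of these products are nonnegative on the orthant, so they cannot cancel in a positive combination. This proves the claim.

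Now let $\lambda=(L^{n-4},4,2,0,0)$ and $\mu=(L^{n-4},3,3,0,0)$, where $L\ge4$. By \eqref{eq:init},
\[
T(\Omega_\lambda-\Omega_\mu)=a_\lambda\bigl(\Omega_{42}-(a_\mu/a_\lambda)\,\Omega_{33}\bigr),
\]
a form of degree six and width four. Since $\Gamma(u)/\Gamma(u+\tau)\sim u^{-\tau}$ as $u\to\infty$, we have $a_\mu/a_\lambda\to1$ as $L\to\infty$. By Proposition~\ref{prop:value}, $\Phi$ is negative on this form for large $L$. By Theorem~\ref{thm:key} the form is not in $\Sc_4$, and so $\Omega_\lambda-\Omega_\mu\notin\Sc_n$.
\end{proof}

\begin{corr}
Conjecture~\ref{conj} is false for every $n\ge4$.
\end{corr}

\section{Muirhead certificates with denominators}

We first show that \eqref{eq:ms} is strict in a strong sense. For this we use the following known facts. Put $\rho_i=\tau(\frac{n+1}2-i)$. For each $\vx>0$ there is an entire symmetric function $F_{\vx}$ on $\mathbb{C}^n$, the Heckman--Opdam hypergeometric function of type $A$, such that
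\begin{equation*}
F_{\vx}(\lambda+\rho)=\Omega_\lambda(\vx)\qquad\text{for every partition }\lambda;
\end{equation*}
see \cite{hs}. This function is log-convex, hence convex, on $\R^n$. That is a consequence of its positive integral representation; see \cite{sawyer,ms}.

\begin{prop}\label{prop:strict}
Let $\tau>0$, $\mu\prec\lambda$ and $\mu\ne\lambda$. Then $f=\Omega_\lambda-\Omega_\mu$ has the following properties.
\begin{enumerate}
\item[(a)] $f(1^n)=0$, and $f(\vx)>0$ for every nonconstant vector $\vx>0$.
\item[(b)] The Hessian of $f$ at $1^n$ is not zero.
\item[(c)] For every nonconstant $w\in\R^n$, the form $\ini_wf$ is positive at every $\vx>0$.
\end{enumerate}
\end{prop}
\begin{proof}
Join $\mu$ to $\lambda$ by a chain of partitions in which each step has the form $\kappa\mapsto\kappa+e_i-e_j$ with $i<j$ \cite[I.1]{mac}.

(a) For such a step, consider $t\mapsto F_{\vx}(\kappa+\rho+t(e_i-e_j))$. This function is convex, and it is symmetric about the negative number $-\frac12(\kappa_i-\kappa_j+\tau(j-i))$. So it is nondecreasing for $t\ge0$. Suppose that its values at $0$ and $1$ agree. By analyticity it is then constant on $\R$.

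A finite convex function that is constant on a line is invariant under all translations parallel to that line. By symmetry, $F_{\vx}$ is then invariant in every direction $e_k-e_l$, and so $\Omega_{2}(\vx)=\Omega_{11}(\vx)$. But $P_2=m_2+\frac{2\tau}{1+\tau}m_{11}$ and $P_{11}=m_{11}$, whence
\[
\Omega_2-\Omega_{11}=\frac{1+\tau}{1+n\tau}\,(M_2-M_{11}).
\]
This vanishes only at constant vectors. So for nonconstant $\vx$ each step strictly increases $\Omega_\kappa(\vx)$.

(b) By (a), the gradient of $f$ vanishes at $1^n$. Suppose that the Hessian vanishes too. Then $x_i^2\partial_if-x_j^2\partial_jf$ vanishes to second order at $1^n$, so its quotient by $x_i-x_j$, which is a polynomial, vanishes there. The operator in \eqref{eq:eig} applied to $f$ therefore vanishes at $1^n$. Its value there is $E_\lambda-E_\mu$. This is positive, because each step increases $E_\kappa$ by $2(\kappa_i-\kappa_j+1)+2\tau(j-i)$, and we have a contradiction.

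(c) By symmetry we may take $w_1\ge\cdots\ge w_n$. If $\langle w,\lambda\rangle>\langle w,\mu\rangle$, then $\ini_wf=\ini_w\Omega_\lambda$, which is positive since Jack polynomials have nonnegative coefficients. Otherwise, in each step of the chain, $i$ and $j$ lie in the same block. In particular $\mu_B\prec\lambda_B$ for every block $B$.

Fix a step and an index $k$ outside its block. The two arguments $u$ in \eqref{eq:init} belonging to the pairs $\{i,k\}$ and $\{j,k\}$ keep their sum and move apart. The function $\log\Gamma(u)-\log\Gamma(u+\tau)$ is strictly convex for $u>0$, because the trigamma function is decreasing. Hence $a_\lambda>a_\mu$. By \eqref{eq:ms} and \eqref{eq:init},
\[
\ini_wf\ \ge\ (a_\lambda-a_\mu)\prod_B\Omega_{\mu_B}(\vx_B)\ >\ 0\qquad\text{for }\vx>0.\qedhere
\]
\end{proof}

Theorem~\ref{thm:denom} is now a special case of Theorem~\ref{thm:polya} below. We use Handelman's extension of P\'olya's theorem \cite{handelman}: \emph{if a real polynomial $G$ and all its initial forms are positive at every $\vx>0$, then there is a nonzero polynomial $g_0$ with nonnegative coefficients such that $g_0G$ has nonnegative coefficients.} It does not apply to $f$ itself, which vanishes at $1^n$.

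\begin{theorem}\label{thm:polya}
Let $f$ be any real symmetric form with properties (a), (b) and (c). Then $gf\in\Cc_n$ for some nonzero symmetric polynomial $g$ with nonnegative coefficients.
\end{theorem}
\begin{proof}
Let $d=\deg f$. By (a) and homogeneity, $f$ and its gradient vanish on the line through $1^n$. So $f$ lies in the square of the ideal generated by the differences $x_i-x_j$. By polarization, this square is generated by the polynomials $(x_i-x_j)^2$. Symmetrizing, we get $f=\Dc(A)$ for a form $A$ of degree $d-2$. The Hessian of $f$ at $1^n$ is $A(1^n)$ times that of $\Dc(1)$. Hence (a) and (b) give $A(1^n)>0$.

Put $u=M_1^n$ and $v=x_1\cdots x_n=M_{(1^n)}$. Since $u$ is a convex combination of the $M_\kappa$ with $|\kappa|=n$, we have $u-v\in\Cc_n$. So $u-v=\Dc(Q)$ for a nonzero admissible form $Q$ of degree $n-2$. For $K\ge1$ put $R=\sum_{k=0}^{K-1}u^{K-1-k}v^k$. Then
\begin{equation}\label{eq:G}
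u^Kf=v^Kf+(u-v)Rf=\Dc(G),\qquad G:=v^KA+RQf .
\end{equation}
We show that the form $G$ satisfies Handelman's hypotheses for large $K$.

\emph{Positivity of $G$.} By homogeneity it suffices to consider $\vx>0$ with $u(\vx)=1$. If $A(\vx)>0$, then $G(\vx)>0$. The remaining points lie in the compact semialgebraic set
\[
\Sigma=\{\vx\ge0: u(\vx)=1,\ A(\vx)\le0\}.
\]
This set does not contain $1^n$, so $v\le\theta$ on $\Sigma$ for some $\theta<1$. By (a), the function $Qf$ is nonnegative on $\Sigma$ and vanishes only where $v$ does. The {\L}ojasiewicz inequality \cite[Cor.~2.6.7]{bcr} gives $c>0$ and an integer $L$, both independent of $K$, with $Qf\ge c\,v^L$ on $\Sigma$. Since $R\ge1$ there, for $K\ge L$ we get
\[
G\ \ge\ v^L\bigl(c-\theta^{K-L}\max\nolimits_\Sigma|A|\bigr)\qquad\text{on }\Sigma .
\]
For large $K$ this is positive wherever $\vx>0$.

\emph{Positivity of the initial forms.} Let $w$ be nonconstant. As $G$ is homogeneous, we may translate and rescale $w$ so that $\max w_i=0$ and $\min w_i=-1$. Every term of $v^KA$ then has weight at most $-K$. On the other hand, $\ini_wR=(\ini_wu)^{K-1}$ has weight $0$, and every term of $Qf$ has weight at least $-(n+d-2)$. So for $K>n+d-2$,
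\[
\ini_wG=(\ini_wu)^{K-1}\cdot\ini_wQ\cdot\ini_wf .
\]
By (c), this is positive for $\vx>0$.

Fix such a $K$, and take $g_0$ from Handelman's theorem. Let $g_1$ be the product of the $n!$ polynomials obtained from $g_0$ by permuting the variables. Let $H$ be the average of $g_1G$ and its image under $x_1\leftrightarrow x_2$. By \eqref{eq:G}, $g_1u^Kf=\Dc(H)$. Moreover, $H$ is a nonnegative combination of the polynomials
\[
(x_1^a+x_2^a)(x_1x_2)^b\,x_3^{\gamma_3}\cdots x_n^{\gamma_n},\qquad a\le N:=\deg H .
\]

Finally, let $q=\prod_{i<j}h_N(x_i,x_j)$. The identity
\[
(x_1^a+x_2^a)\,h_N(x_1,x_2)=h_{N+a}(x_1,x_2)+(x_1x_2)^a\,h_{N-a}(x_1,x_2)
\]
shows that $h_N(x_1,x_2)H$ is admissible. For $j\ge3$ the product $h_N(x_1,x_j)h_N(x_2,x_j)$ is admissible, because the coefficient of each power of $x_j$ in it has the form $(x_1x_2)^bh_a(x_1,x_2)$. The other factors of $q$ involve neither $x_1$ nor $x_2$. So $qH$ is admissible. With $g=qg_1u^K$, Proposition~\ref{prop:cone} gives $gf=\Dc(qH)\in\Cc_n$.
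\end{proof}

\begin{corr}
Let $\tau>0$ and $|\lambda|=|\mu|$. Then $\mu\prec\lambda$ if and only if $g\cdot(\Omega_\lambda-\Omega_\mu)\in\Cc_n$ for some nonzero symmetric polynomial $g$ with nonnegative coefficients.
\end{corr}
\begin{proof}
One direction is Theorem~\ref{thm:denom}. Conversely, such a $g$ gives $\Omega_\lambda\ge\Omega_\mu$ on the orthant. Comparing the largest weights for $w=(1^k,0^{n-k})$, $1\le k\le n$, yields $\mu\prec\lambda$.
\end{proof}

\end{document}
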